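\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}_K}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\providecommand{\sym}{\operatorname{sym}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[]{The mollified second moment of symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symmetric square $L$-function is non-zero at the central point for at least $98/125=78.4\%$ of the level one Hecke eigenforms, ordered by weight. The previous record was $76.69\%$. The result is unconditional and follows from a new asymptotic formula for the twisted second moment.
\end{abstract}

\maketitle

\tableofcontents

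\section{Introduction}

For even $k$, let $H_k$ be the set of normalized cuspidal Hecke eigenforms of weight $k$ for $SL_2(\mathbb{Z})$. We write the $n$-th Fourier coefficient of $f\in H_k$ as $\lambda_f(n)n^{(k-1)/2}$. The series
\begin{equation*}
L(\sym^2f,s):=\zeta(2s)\sum_{n=1}^{\infty}\frac{\lambda_f(n^2)}{n^s},\qquad \Re s>1,
\end{equation*}
extends to an entire function, and its central value $L_f:=L(\sym^2f,1/2)$ is expected to be non-zero.

Fix a smooth function $\Phi\geq0$ with compact support in $(0,\infty)$ and with integral $1$. The harmonic average of a quantity $X_f$ is
\begin{equation*}
\E[X_f]:=\frac{2}{K}\sum_{k\text{ even}}\Phi\left(\frac{k-1}{K}\right)\sum_{f\in H_k}\omega_fX_f,\qquad
\omega_f:=\frac{2\pi^2}{(k-1)L(\sym^2f,1)}.
\end{equation*}

\begin{thm}\label{thm nonvanishing}
We have
\begin{equation}\label{natural}
\liminf_{K\rightarrow\infty}\frac{\sum_{k\leq K}\#\{f\in H_k:\ L(\sym^2f,1/2)\neq0\}}{\sum_{k\leq K}\#H_k}\geq\frac{98}{125}.
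\end{equation}
The same lower bound holds for $\liminf_{K\rightarrow\infty}\E[\mathbf{1}_{L_f\neq0}]$.
\end{thm}

Denote by $r_{\square}$ the largest integer whose square divides $r$.

\begin{thm}\label{thm moment}
For $1\leq r\leq K^2$ and any $\epsilon>0$,
\begin{equation}\label{second moment}
\E[\lambda_f(r^2)L_f^2]=MT(K;r)+O\left(K^{\epsilon}\left(\frac{r}{K^2}+\frac{r_{\square}}{K}\right)\right),
\end{equation}
where $MT(K;r)$ is the double residue \eqref{MT def}.
\end{thm}

A mollifier of length $K^{\theta}$ leads to the proportion $1-(1+\theta)^{-3}$. Khan \cite{Kh} handled $\theta<1/2$ and obtained $19/27=70.37\ldots\%$. Balkanova and Frolenkov \cite{BF2} recently reached $76.69\%$, which corresponds to $\theta=5/8$. Theorem \ref{thm moment} allows every $\theta<2/3$. For comparison, Iwaniec, Luo and Sarnak \cite{ILS} obtained $8/9$ under the Grand Riemann Hypothesis. No hypothesis on zeros is used here.

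Poisson summation expresses the twisted first moment through Zagier's $L$-series \cite{Z}, see \cite{BF1}. For the second moment, \cite{BF2} uses a Voronoi formula of half-integral weight. In our argument this role is played by Lemma \ref{lem dual}, which we derive from a reciprocity law for Gauss sums. The exponent $2/3$ comes from the fact that two separate variables of the dual sum are weighted by the same quadratic character, so that we obtain square root cancellation in both. As in \cite{IM} and \cite{KY}, the resulting quadratic $L$-functions are controlled by the work of Heath-Brown \cite{HB}.

Section \ref{sec:prelim} contains the auxiliary results. In Section \ref{sec:explicit} we compute the main term and transform the remainder into the dual sum. In Section \ref{sec:main} we estimate this sum and carry out the mollification.

\section{Preliminary results}\label{sec:prelim}

The numbers $\epsilon>0$ and $A>0$ are arbitrarily small and arbitrarily large, respectively, and may change from line to line. Implied constants may depend on them and on $\Phi$. We put $e(x)=\exp(2\pi ix)$ and $\tilde{\Phi}(s)=\int_0^{\infty}\Phi(u)u^{s-1}du$. A star restricts a sum to reduced residue classes, $S(m,n;c)$ is the Kloosterman sum, and
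\begin{equation*}
R_c(n):=S(0,n;c)=\sum_{d|(c,n)}d\mu(c/d).
\end{equation*}

We use Deligne's bound $|\lambda_f(n)|\leq\tau(n)$, Weil's bound $|S(m,n;c)|\leq\tau(c)(m,n,c)^{1/2}c^{1/2}$, and the Petersson formula (see \cite{IK})
\begin{equation}\label{Petersson}
\sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf{1}_{m=n}+2\pi i^k\sum_{c=1}^{\infty}\frac{S(m,n;c)}{c}J_{k-1}\left(\frac{4\pi\sqrt{mn}}{c}\right).
\end{equation}
By \cite[Theorem 2]{HB}, for fixed $1/2\leq\sigma\leq1$,
\begin{equation}\label{HB}
\sum_{\chi}|L(\sigma+it,\chi)|^4\ll(Q(1+|t|))^{1+\epsilon},
\end{equation}
where $\chi$ runs over the non-principal real primitive characters of conductor at most $Q$.

The Hecke relation gives
\begin{equation}\label{Hecke}
\lambda_f(r^2)\lambda_f(m^2)=\sum_{d|(r^2,m^2)}\lambda_f\left((rm/d)^2\right).
\end{equation}
Write $d=d_1d_2^2$ with $d_1$ squarefree, and put $\delta=d_1d_2$, $l=r/d_2$. Then $d|(r^2,m^2)$ if and only if $\delta|(r,m)$, and $rm/d=lm/\delta$. The symbol $\sum_{(\delta,l)}$ will denote summation over all pairs $(d_1,d_2)$ with $d_1$ squarefree and $d_1d_2|r$.

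Let $\lambda$ be the random multiplicative function with $\lambda(p^a)=\sin((a+1)\varphi_p)/\sin\varphi_p$, where the $\varphi_p$ are independent and follow the Sato--Tate law. It satisfies \eqref{Hecke}, and its expectation $\langle\cdot\rangle$ satisfies $\langle\lambda(m)\lambda(n)\rangle=\mathbf{1}_{m=n}$. For $\Re(s_1+s_2)>0$ we define
\begin{align}
Z_r(s_1,s_2):={}&\sum_{m,n}\frac{\langle\lambda(r^2)\lambda(m^2)\lambda(n^2)\rangle}{m^{1/2+s_1}n^{1/2+s_2}}
=\sum_{n}\frac{1}{n^{1/2+s_2}}\sum_{d|(r^2,n^2)}\left(\frac{d}{rn}\right)^{1/2+s_1}\label{Z1}\\
={}&\zeta(1+s_1+s_2)\sum_{(\delta,l)}\delta^{-1/2-s_1}l^{-1/2-s_2}.\label{Z2}
\end{align}
The last line gives the meromorphic continuation. Further, let
\begin{equation*}
G(s):=(2\pi^{3/2})^{-s}\frac{\Gamma(3/4+s/2)}{\Gamma(3/4)}\zeta(1+2s)\frac{e^{s^2}}{s},\qquad
V(x):=\frac{1}{2\pi i}\int_{(1)}G(s)x^{-s}ds.
\end{equation*}
The only pole of $G$ in $\Re s>-3/2$ is at $s=0$, where $G(s)\sim1/(2s^2)$. The function $V$ is real, and $x^iV^{(i)}(x)\ll_ix^{-\epsilon}(1+x)^{-A}$. The main term in \eqref{second moment} is
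\begin{equation}\label{MT def}
MT(K;r):=4\res_{s_2=0}\res_{s_1=0}D_r(s_1,s_2),
\end{equation}
where
\begin{equation*}
D_r(s_1,s_2):=G(s_1)G(s_2)K^{s_1+s_2}\tilde{\Phi}(1+s_1+s_2)Z_r(s_1,s_2).
\end{equation*}

\begin{lem}\label{lem AFE}
For $f\in H_k$,
\begin{equation*}
L_f=2\sum_{n=1}^{\infty}\frac{\lambda_f(n^2)}{\sqrt{n}}V\left(\frac{n}{k-1}\right)+O(k^{-3/2+\epsilon}).
\end{equation*}
In particular, $L_f\ll k^{1/2+\epsilon}$.
\end{lem}
\begin{proof}
Put $\kappa=k-1$. The function
\begin{equation*}
\Lambda(s)=(2\pi^{3/2})^{-s}\Gamma((s+1)/2)\Gamma(s+\kappa)L(\sym^2f,s)
\end{equation*}
is entire and satisfies $\Lambda(s)=\Lambda(1-s)$. Hence
\begin{equation*}
\Lambda(1/2)=\frac{2}{2\pi i}\int_{(1/2+\epsilon)}\Lambda(1/2+s)\exp\left(s^2-\frac{s^2}{2\kappa}\right)\frac{ds}{s}.
\end{equation*}
The range $|s|>\kappa^{1/2}$ is negligible. In the remaining range, Stirling's formula gives
\begin{equation*}
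\frac{\Gamma(\kappa+1/2+s)}{\Gamma(\kappa+1/2)}\exp\left(-\frac{s^2}{2\kappa}\right)=\kappa^s\left(1+O(|s|^3\kappa^{-2})\right),
\end{equation*}
and the lemma follows on expanding the Dirichlet series.
\end{proof}

The next lemma is a form of the well-known average of Bessel functions in \cite[Section 8]{ILS}.

\begin{lem}\label{lem Bessel}
Let $\phi$ be smooth, real and supported in a fixed compact subset of $(0,\infty)$. For $x>0$,
\begin{multline*}
\frac{2}{K}\sum_{k\text{ even}}i^k\phi\left(\frac{k-1}{K}\right)J_{k-1}(x)\\=
\sqrt{\frac{2}{\pi x}}\int_0^{\infty}\phi(u)\cos\left(x+\frac{\pi}{4}+\frac{K^2u^2}{2x}\right)du+O\left(\frac{x}{K^5}\max_{i\leq6}\|\phi^{(i)}\|_{\infty}\right).
\end{multline*}
\end{lem}
\begin{proof}
Let $\check{\phi}(v)=\pi^{-1}\int_0^{\infty}\phi(u)\cos(uv)du$. By Fourier inversion and the identity
\begin{equation*}
2\sum_{k\geq2\text{ even}}i^kJ_{k-1}(x)\cos((k-1)t)=-\sin(x\cos t),
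\end{equation*}
the left-hand side equals $-K^{-1}\int_{\mathbb{R}}\check{\phi}(v)\sin(x\cos(v/K))dv$. Replacing $\cos(v/K)$ by $1-v^2/(2K^2)$ produces the stated error. The Fresnel integral gives
\begin{equation*}
\int_{\mathbb{R}}\check{\phi}(v)e^{-ixv^2/(2K^2)}dv=K\sqrt{\frac{2}{\pi x}}e^{-\pi i/4}\int_0^{\infty}\phi(u)e^{iK^2u^2/(2x)}du,
\end{equation*}
which yields the main term.
\end{proof}

For $\phi=\Phi$, integration by parts shows that the integral in Lemma \ref{lem Bessel} is $O((1+K^2/x)^{-A})$. Together with \eqref{Petersson} and Weil's bound, this proves the following estimate.

\begin{cor}\label{cor orth}
For all $m,n\geq1$,
\begin{equation*}
\E[\lambda_f(m^2)\lambda_f(n^2)]=\mathbf{1}_{m=n}(1+O(K^{-1}))+O\left(\frac{(mn)^{1/2+\epsilon}}{K^2}+\frac{(mn)^{1+\epsilon}}{K^5}\right).
\end{equation*}
\end{cor}

From now on, $j$ denotes an integer congruent to $0$ or $1$ modulo $4$. For $q\geq1$ and $h\in\mathbb{Z}$ let
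\begin{equation}\label{A def}
A_q(j;h):=\frac{1}{q}\sum_{\substack{b\bmod 2q\\ b\equiv j\bmod 2}}e\left(\frac{hb}{2q}\right)R_q\left(\frac{b^2-j}{4}\right),\qquad A_q(j):=A_q(j;0).
\end{equation}
The series $\zeta(2s)\sum_qA_q(j)q^{-s}$ is Zagier's $L$-series of discriminant $j$.

\begin{lem}\label{lem A}
We have
\begin{equation}\label{A bound}
A_q(j;h)\ll q^{\epsilon}(j,q)_{\square}.
\end{equation}
If $(q',2jq)=1$, then
\begin{equation}\label{A factor}
A_{qq'}(j;hq')=A_q(j;h)\mu^2(q')\left(\frac{j}{q'}\right).
\end{equation}
\end{lem}
\begin{proof}
Opening $R_q$, we find that
\begin{equation*}
|A_q(j;h)|\leq\sum_{d|q}\#\{b\bmod 2d:\ b^2\equiv j\bmod 4d\}.
\end{equation*}
The congruence $b^2\equiv j\bmod p^a$ has at most $4(j,p^a)_{\square}$ solutions, and \eqref{A bound} follows.

On the left of \eqref{A factor} the additive character is $e(hb/(2q))$, and $R_{qq'}=R_qR_{q'}$. By the Chinese remainder theorem the sum is the product of $A_q(j;h)$ and
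\begin{equation*}
\frac{1}{q'}\sum_{b\bmod q'}R_{q'}(b^2-j)=\sum_{d|q'}\mu\left(\frac{q'}{d}\right)\prod_{p|d}\left(1+\left(\frac{j}{p}\right)\right)=\mu^2(q')\left(\frac{j}{q'}\right).\qedhere
\end{equation*}
\end{proof}

For a reduced fraction $x/c$ with $c\geq1$, define
\begin{equation*}
\Gc_h(x/c):=\frac{1}{c}\sum_{v\bmod c}e\left(\frac{x(v^2+hv)}{c}\right).
\end{equation*}
The following reciprocity law is the transformation formula for the theta function, written in a form that needs no case distinctions.

\begin{lem}\label{lem reciprocity}
Let $q\geq1$ and $a\bar{a}\equiv1\bmod q$. Put $\gamma=xq-ac$ and $y=(c+\bar{a}\gamma)/q$. If $\gamma\neq0$, then
\begin{multline*}
\Gc_h(x/c)=\frac{e(\sgn(\gamma)/8)}{\sqrt{2|\gamma|cq}}e\left(-\frac{\gamma h^2}{4cq}\right)\\\times
\sum_{\beta\bmod 2|\gamma|}e\left(-\frac{y\beta^2}{4\gamma}\right)\sum_{\substack{b\bmod 2q\\ b\equiv\beta\bmod 2}}e\left(\frac{\bar{a}b^2+2hb}{4q}\right).
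\end{multline*}
\end{lem}
\begin{proof}
Note that $y$ is an integer. Let $t=x/c-a/q=\gamma/(cq)$ and $z=t+i\eta$ with $\eta>0$. Poisson summation modulo $q$ gives
\begin{equation}\label{theta}
\sum_{v\in\mathbb{Z}}e\left(\left(\frac{a}{q}+z\right)(v^2+hv)\right)=\frac{e(-zh^2/4)}{q\sqrt{-2iz}}\sum_{\beta\in\mathbb{Z}}T(\beta)\exp\left(-\frac{\pi\eta\beta^2}{2q^2tz}\right),
\end{equation}
where
\begin{equation*}
T(\beta)=e\left(\frac{h\beta}{2q}-\frac{c\beta^2}{4\gamma q}\right)\sum_{v\bmod q}e\left(\frac{a(v^2+hv)+\beta v}{q}\right).
\end{equation*}
We replace $v$ by $\bar{a}v$, insert $c=qy-\bar{a}\gamma$ and put $b=2v+\beta$. This shows that $T(\beta)$ is the summand of the $\beta$-sum in the lemma. In particular, $T$ has period $2|\gamma|$.

Now multiply \eqref{theta} by $\sqrt{2\eta}$ and let $\eta\rightarrow0$. The left-hand side tends to $\Gc_h(x/c)$. The right-hand side tends to $e(\sgn(\gamma)/8-th^2/4)\sqrt{2|t|}$ times the mean value of $T$.
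\end{proof}

\section{Explicit formula}\label{sec:explicit}

Assume that $r\leq K^2$. For each pair $(\delta,l)$ and real $m,n,c>0$ let
\begin{equation*}
F(m,n,c):=\frac{1+i}{mn\sqrt{lc}}\int_0^{\infty}\Phi(u)V\left(\frac{\delta m}{Ku}\right)V\left(\frac{n}{Ku}\right)\exp\left(\frac{iK^2u^2c}{8\pi lmn}\right)du,
\end{equation*}
and set $F=0$ if $m\leq0$ or $n\leq0$. Integration by parts gives
\begin{equation}\label{F bound}
(m\partial_m)^{i_1}(n\partial_n)^{i_2}(c\partial_c)^{i_3}F\ll_{i_1,i_2,i_3}\frac{(K^2/(mn))^{\epsilon}}{mn\sqrt{lc}}\,\Omega(m,n,c)^{-A},
\end{equation}
where
\begin{equation*}
\Omega(m,n,c):=1+\frac{m}{K}+\frac{n}{K}+\frac{K^2c}{lmn}.
\end{equation*}
Thus $F$ is a Schwartz function of $(m,n)$, and it decays rapidly as $c\rightarrow\infty$. Define
\begin{equation*}
\Sc[F]:=\sum_{m,n,c\geq1}S(l^2m^2,n^2;c)e\left(\frac{2lmn}{c}\right)F(m,n,c),
\end{equation*}
\begin{equation*}
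I(\sigma_1,\sigma_2):=\frac{1}{(2\pi i)^2}\int_{(\sigma_1)}\int_{(\sigma_2)}D_r(s_1,s_2)ds_2ds_1.
\end{equation*}

\begin{lem}\label{lem start}
We have
\begin{equation*}
\E[\lambda_f(r^2)L_f^2]=4I(1,1)+4\sum_{(\delta,l)}\frac{\Re\Sc[F]}{\sqrt{\delta}}+O\left(rK^{-2+\epsilon}+K^{-1+\epsilon}\right).
\end{equation*}
\end{lem}
\begin{proof}
We apply Lemma \ref{lem AFE} to both factors $L_f$, at the cost of $O(K^{-1+\epsilon})$. Then we use \eqref{Hecke}, replace $m$ by $\delta m$, and apply \eqref{Petersson}. By Poisson summation in $k$, the diagonal term equals $4I(1,1)+O(K^{-A})$.

To the remaining terms we apply Lemma \ref{lem Bessel} with $x=4\pi lmn/c$ and
\begin{equation*}
\phi(u)=\Phi(u)V(\delta m/(Ku))V(n/(Ku)).
\end{equation*}
Its main term gives $\Re\Sc[F]$. By Weil's bound, its error term contributes
\begin{equation*}
\ll K^{\epsilon}\sum_{m,n\leq K^{1+\epsilon}}\frac{l\sqrt{mn}}{K^5}\sum_c\frac{|S(l^2m^2,n^2;c)|}{c^2}+K^{-A}\ll lK^{-2+\epsilon}.\qedhere
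\end{equation*}
\end{proof}

Write $S(t^2,n^2;c)=\sum^{*}_{x}e((xt^2+\bar{x}n^2)/c)$. The substitution $n=x(v-t)$ shows that
\begin{equation*}
\frac{1}{c}\sum_{n\bmod c}S(t^2,n^2;c)e\left(\frac{n(2t+h)}{c}\right)=\sideset{}{^*}\sum_{x\bmod c}\Gc_h(x/c)e\left(-\frac{xht}{c}\right).
\end{equation*}
We take $t=lm$ and apply Poisson summation, first in $n$ and then in $m$. With $\hat{F}(\xi,\eta,c)=\iint F(m,n,c)e(-m\xi-n\eta)dmdn$, the result is
\begin{equation}\label{Poisson}
\Sc[F]=\sum_{c\geq1}\sum_{h\in\mathbb{Z}}\ \sideset{}{^*}\sum_{x\bmod c}\Gc_h(x/c)\sum_{\nu\in\mathbb{Z}}\hat{F}\left(\frac{xhl}{c}-\nu,\frac{h}{c},c\right).
\end{equation}
We split \eqref{Poisson} as $\Sc_1+\Sc_2+\Sc_3$ according to the frequencies $(\xi,\eta)$. The sum $\Sc_1$ contains the terms with $\xi=0$, the sum $\Sc_2$ those with $\xi\neq0=\eta$, and the sum $\Sc_3$ those with $\xi\eta\neq0$. Thus
\begin{align}
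\Sc_1[F]&=\sum_{c,n\geq1}B_c(n;l)\int_0^{\infty}F(m,n,c)dm,\label{S1}\\
\Sc_2[F]&=\sum_{c\geq1}B_c(1;1)\Biggl(\sum_{m\geq1}-\int_0^{\infty}dm\Biggr)\int_0^{\infty}F(m,n,c)dn,\label{S2}
\end{align}
where
\begin{equation*}
B_c(n;l):=\frac{1}{c}\sum_{m\bmod c}S(l^2m^2,n^2;c)e\left(\frac{2lmn}{c}\right)=\frac{1}{c}\sum_{m\bmod c}R_c\left((lm+n)^2\right).
\end{equation*}

\begin{lem}\label{lem local}
For $\Re s>1/2$,
\begin{equation}\label{local}
\sum_{(\delta,l)}\frac{l^{s-1/2}}{\delta^{1/2+s}}\sum_{c=1}^{\infty}\frac{B_c(n;l)}{c^{1/2+s}}=\frac{\zeta(2s)}{\zeta(1+2s)}\sum_{d|(r^2,n^2)}\left(\frac{r}{d}\right)^{s-1/2}.
\end{equation}
For fixed $l$ the series over $c$ converges absolutely and uniformly in $n$.
\end{lem}
\begin{proof}
Since $B_c(n;l)$ is multiplicative in $c$, it is enough to compare Euler factors. Fix a prime $p$ with valuation $v_p$. Put $z=p^{-1/2-s}$, $w=pz$, $a=v_p(r)$ and $b=v_p(n)$. Then $|w|<1$ and
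\begin{equation*}
\sum_{i\geq0}R_{p^i}(N)z^i=(1-z)\sum_{i=0}^{v_p(N)}w^i.
\end{equation*}
For $v_p(l)=\alpha$, the Euler factor of the series over $c$ is therefore $(1-z)E_{\alpha}$, where
\begin{equation*}
E_{\alpha}=\int_{\mathbb{Z}_p}\sum_{i=0}^{2v_p(lm+n)}w^i\,dm=
\begin{cases}
\sum_{i=0}^{2b}w^i,&\alpha>b,\\[4pt]
\sum_{i=0}^{2\alpha}w^i+w^{2\alpha}\dfrac{z+zw}{1-zw},&\alpha\leq b.
\end{cases}
\end{equation*}
Let $U_{\alpha}=w^{-\alpha}\sum_{i=0}^{2\min(\alpha,b)}w^i$. In both cases we obtain
\begin{equation*}
(1-zw)E_0=1+z,\qquad (1-zw)w^{-\alpha}E_{\alpha}=U_{\alpha}-zU_{\alpha-1}\quad(\alpha\geq1).
\end{equation*}
For $p\nmid l$ the factor is $(1-z^2)/(1-pz^2)$, which gives the assertion on convergence. The Euler factor on the left of \eqref{local} telescopes:
\begin{equation*}
(1-z)\left(z^aE_0+(1+z)\sum_{\alpha=1}^az^{a-\alpha}w^{-\alpha}E_{\alpha}\right)=\frac{1-z^2}{1-zw}U_a.
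\end{equation*}
This is the Euler factor on the right.
\end{proof}

The terms $\Sc_1$ and $\Sc_2$ turn out to be reflections of the diagonal term. A similar phenomenon occurs for quadratic Dirichlet $L$-functions in \cite{So} and \cite{Y}.

\begin{lem}\label{lem main term}
We have
\begin{equation*}
4I(1,1)+4\sum_{(\delta,l)}\frac{\Re(\Sc_1[F]+\Sc_2[F])}{\sqrt{\delta}}=MT(K;r)+O(K^{-1+\epsilon}).
\end{equation*}
\end{lem}
\begin{proof}
Let $X(s)=\sqrt{2}(8\pi)^s\Gamma(s)\cos(\pi/4+\pi s/2)$. For $\phi\in C_c^{\infty}(0,\infty)$, $Y>0$ and $0<\Re s<1$, the Mellin transform of the cosine gives
\begin{equation}\label{cos Mellin}
\sqrt{2}\int_0^{\infty}\int_0^{\infty}\phi(u)\cos\left(\frac{\pi}{4}+\frac{Yu^2}{8\pi x}\right)du\frac{dx}{x^{1+s}}=X(s)Y^{-s}\tilde{\phi}(1-2s).
\end{equation}
The outer integral converges absolutely. From the identity
\begin{equation*}
\Gamma(s)\zeta(2s)=\pi^{2s-1/2}\Gamma(1/2-s)\zeta(1-2s)
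\end{equation*}
and the duplication and reflection formulas, we obtain
\begin{equation}\label{reflection}
G(s)X(s)\frac{\zeta(2s)}{\zeta(1+2s)}=-G(-s).
\end{equation}

Opening both functions $V$ and using \eqref{cos Mellin}, we find that
\begin{multline*}
\int_0^{\infty}\Re F\,dm=\frac{1}{(2\pi i)^2}\int_{(3/4)}\int_{(1)}G(s_1)G(s_2)X(s_1)K^{s_2-s_1}\\\times
\tilde{\Phi}(1+s_2-s_1)\frac{l^{s_1-1/2}}{\delta^{s_1}n^{1+s_2-s_1}c^{1/2+s_1}}ds_2ds_1.
\end{multline*}
We insert this in \eqref{S1}, apply \eqref{local}, \eqref{Z1} and \eqref{reflection}, and replace $s_1$ by $-s_1$. This gives
\begin{equation*}
\sum_{(\delta,l)}\delta^{-1/2}\Re\Sc_1[F]=-I(-3/4,1).
\end{equation*}
The same computation for the integral over $n$, now using \eqref{Z2} and the case $r=1$ of \eqref{local}, yields
\begin{multline*}
\sum_{(\delta,l)}\delta^{-1/2}\sum_cB_c(1;1)\int_0^{\infty}\Re F\,dn\\=-\frac{1}{(2\pi i)^2}\int_{(1)}\int_{(-3/4)}\frac{D_r(s_1,s_2)}{\zeta(1+s_1+s_2)}\frac{ds_2ds_1}{m^{1+s_1+s_2}}.
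\end{multline*}
The sum of this expression over $m\geq1$ is $-I(1,-3/4)$. Moving $s_1$ to the line $\Re s_1=1/2$, we cross the pole $s_1=-s_2$. By Mellin inversion, its contribution is the integral of the same expression over $m>0$. Therefore \eqref{S2} gives
\begin{equation*}
\sum_{(\delta,l)}\delta^{-1/2}\Re\Sc_2[F]=-I(1/2,-3/4).
\end{equation*}

Let $\sigma=1/2-2\epsilon$ and $\sigma'=1/2-\epsilon$. Without crossing poles, we may rewrite the left-hand side of the lemma as
\begin{equation*}
4\left(I(\sigma,\sigma')-I(-\sigma,\sigma')-I(\sigma,-\sigma')\right).
\end{equation*}
Since $\sigma<\sigma'$, the residue theorem shows that this equals $MT(K;r)-4I(-\sigma,-\sigma')$. Finally, $I(-\sigma,-\sigma')\ll K^{-1+\epsilon}$ by \eqref{Z2}.
\end{proof}

It remains to transform $\Sc_3$. Its definition makes sense for any function in $C_c^{\infty}((0,\infty)^3)$.

\begin{lem}\label{lem dual}
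For $F_0\in C_c^{\infty}((0,\infty)^3)$,
\begin{multline}\label{dual}
\Sc_3[F_0]=\sum_{h\neq0}\sum_{q|hl}\sum_{\gamma\neq0}\sum_j\frac{e(\sgn(\gamma)/8)}{\sqrt{2|\gamma|q}}A_{|\gamma|}(j)A_q(j;h)\\\times
\int_0^{\infty}\hat{F}_0\left(\frac{hl\gamma}{cq},\frac{h}{c},c\right)e\left(-\frac{\gamma h^2}{4cq}-\frac{jc}{4\gamma q}\right)\frac{dc}{\sqrt{c}}.
\end{multline}
\end{lem}
\begin{proof}
Fix $h\neq0$. The summand in \eqref{Poisson} is invariant under $(x,\nu)\mapsto(x+c,\nu+hl)$. We may therefore let $x$ run over all integers coprime to $c$, and $\nu$ over the residues modulo $hl$. Write $\nu/(hl)=a/q$ in lowest terms. Then $q|hl$, the number $a$ runs over the reduced residues modulo $q$, and the first frequency is $hl\gamma/(cq)$ with $\gamma=xq-ac\neq0$.

We apply Lemma \ref{lem reciprocity}. The linear map $(x,c)\mapsto(\gamma,y)$ has integer entries and determinant $1$, so the condition $(x,c)=1$ becomes $(y,\gamma)=1$. For $\phi\in C_c^{\infty}(0,\infty)$, Poisson summation modulo $|\gamma|$ gives
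\begin{multline*}
\sum_{(y,\gamma)=1}e\left(-\frac{y\beta^2}{4\gamma}\right)\phi(qy-\bar{a}\gamma)\\=
\frac{1}{|\gamma|q}\sum_{j\equiv\beta^2\bmod 4}R_{|\gamma|}\left(\frac{\beta^2-j}{4}\right)e\left(-\frac{\bar{a}j}{4q}\right)\int_0^{\infty}\phi(c)e\left(-\frac{jc}{4\gamma q}\right)dc.
\end{multline*}
We use this with $\phi(c)=c^{-1/2}e(-\gamma h^2/(4cq))\hat{F}_0(hl\gamma/(cq),h/c,c)$. The sum over $\beta$ is now $|\gamma|A_{|\gamma|}(j)$. The sum over $a$ is $R_q((b^2-j)/4)$, and the sum over $b$ is then $qA_q(j;h)$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm moment}}

When $j$ is not a square, let $\chi_j$ be the primitive character attached to $\mathbb{Q}(\sqrt{j})$.

\begin{lem}\label{lem series}
Suppose that $j$ is not a square, $g|l$ and $u\in\mathbb{Z}$. The series
\begin{equation*}
\sum_{(q_1,l/g)=1}\frac{A_{gq_1}(j;uq_1)}{q_1^s}
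\end{equation*}
continues holomorphically to $\Re s>1/2$. For $\Re s\geq1/2+\epsilon$ it is
\begin{equation*}
\ll|lj|^{\epsilon}(j,g)^{1/2}|L(s,\chi_j)|.
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{A factor} the series equals
\begin{equation*}
\Biggl(\sum_{\substack{q_0|(2lj)^{\infty}\\ (q_0,l/g)=1}}\frac{A_{gq_0}(j;uq_0)}{q_0^s}\Biggr)\prod_{p\nmid2lj}\left(1+\frac{\chi_j(p)}{p^s}\right).
\end{equation*}
Since $(j,gq_0)_{\square}\leq(j,g)^{1/2}q_0^{1/2}$, the bound \eqref{A bound} shows that the first factor is $O(|lj|^{\epsilon}(j,g)^{1/2})$. The second factor is $L(s,\chi_j)/\zeta(2s)$ with the Euler factors at $p|2lj$ removed.
\end{proof}

\begin{lem}\label{lem S3}
We have $\Sc_3[F]\ll K^{\epsilon}(lK^{-2}+l_{\square}K^{-1})$.
\end{lem}
\begin{proof}
A smooth dyadic partition of unity decomposes $F$ into pieces $F_0$ supported on $m\asymp M$, $n\asymp N$, $c\asymp C$. Here $M,N,C\in2^{\mathbb{Z}}$ and $C\geq1$. Put $\Omega=\Omega(M,N,C)$. Each of $M^{\pm1}$, $N^{\pm1}$ and $C$ is at most $(K\Omega)^{O(1)}$. Estimating $\Sc_3=\Sc-\Sc_1-\Sc_2$ trivially by \eqref{F bound}, we see that the pieces with $\Omega>K^{\epsilon}$ contribute $O(K^{-A})$ in total.

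There remain $O(\log^3K)$ pieces, and for these
\begin{equation}\label{ranges}
M,N\leq K^{1+\epsilon},\qquad \frac{C}{lMN}\leq K^{-2+\epsilon}.
\end{equation}
Each has the form
\begin{equation*}
F_0(m,n,c)=\frac{K^{\epsilon}}{MN\sqrt{lC}}\,w\left(\frac{m}{M},\frac{n}{N},\frac{c}{C}\right),
\end{equation*}
where $w$ is supported in $[1/2,2]^3$ and each of its derivatives is $O(1)$.

In \eqref{dual} we put $g=(q,l)$ and $q=gq_1$. Then $(q_1,l/g)=1$, and the condition $q|hl$ means that $h=uq_1$ with $u\neq0$. Substituting $c=Ct$, we obtain
\begin{equation}\label{S3 bound}
\Sc_3[F_0]\ll K^{\epsilon}\sum_{g|l}\frac{1}{\sqrt{lg}}\sum_{u\neq0}\sum_{\pm}\sum_j|\Sigma_{\pm}(j)|,
\end{equation}
where
\begin{equation*}
\Sigma_{\pm}(j)=\sum_{\gamma\geq1}\sum_{(q_1,l/g)=1}\frac{A_{\gamma}(j)A_{gq_1}(j;uq_1)}{\sqrt{\gamma q_1}}W\left(\pm\frac{Mlu\gamma}{Cg},\frac{Nuq_1}{C},\pm\frac{jC}{\gamma gq_1}\right)
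\end{equation*}
and
\begin{equation*}
W(x_1,x_2,x_3)=\int_0^{\infty}\hat{w}\left(\frac{x_1}{t},\frac{x_2}{t},t\right)e\left(-\frac{Cx_1x_2}{4lMNt}-\frac{x_3t}{4}\right)\frac{dt}{\sqrt{t}}.
\end{equation*}
By \eqref{ranges} and integration by parts, $W$ is a Schwartz function on $\mathbb{R}^3$ with bounded seminorms. Up to an error $O(K^{-A})$, we may thus assume that its three arguments are $O(K^{\epsilon})$. This means that $|u|\leq K^{O(1)}$ and
\begin{equation*}
\gamma\leq Q_0:=\frac{K^{\epsilon}Cg}{Ml|u|},\qquad q_1\leq Q_1:=\frac{K^{\epsilon}C}{N|u|},\qquad |j|\leq J:=\frac{K^{\epsilon}gQ_0Q_1}{C}.
\end{equation*}
From \eqref{ranges} it follows that
\begin{equation}\label{JQ}
J\ll K^{\epsilon}\frac{g^2}{K^2u^2},\qquad Q_0Q_1\ll K^{\epsilon}\frac{lg}{K^2u^2}.
\end{equation}

Suppose first that $j$ is not a square. We apply smooth dyadic partitions to $\gamma$ and $q_1$, followed by Mellin inversion. The operators $\gamma\partial_{\gamma}$ and $q_1\partial_{q_1}$ preserve the bounds for $W$, so the Mellin transforms decay rapidly and uniformly in $j$. Lemma \ref{lem series} applies to both Dirichlet series, the one in $\gamma$ being the case $g=l=1$, $u=0$. Hence
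\begin{equation*}
\Sigma_{\pm}(j)\ll K^{\epsilon}(j,g)^{1/2}\left(\int_{-\infty}^{\infty}\frac{|L(1/2+\epsilon+it,\chi_j)|}{(1+|t|)^{10}}dt\right)^2+K^{-A}.
\end{equation*}
Write $j$ as a fundamental discriminant times a square. Then \eqref{HB} shows that the fourth powers of these integrals have sum $O(K^{\epsilon}J)$. Also $\sum_{0<|j|\leq J}(j,g)\leq2\tau(g)J$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{nonsquare}
\sum_{\substack{|j|\leq J\\ j\text{ not a square}}}|\Sigma_{\pm}(j)|\ll K^{\epsilon}\frac{g^2}{K^2u^2}.
\end{equation}

Next, let $j=v^2$ with $v\geq1$. Here \eqref{A bound} gives
\begin{equation*}
\Sigma_{\pm}(v^2)\ll K^{\epsilon}(v,g)(Q_0Q_1)^{1/2}+K^{-A}.
\end{equation*}
Therefore, by \eqref{JQ},
\begin{equation}\label{square}
\sum_{1\leq v\leq\sqrt{J}}|\Sigma_{\pm}(v^2)|\ll K^{\epsilon}\frac{g\sqrt{lg}}{K^2u^2}.
\end{equation}

Finally, let $j=0$. For $Q\geq1$,
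\begin{equation*}
\sum_{q_1\leq Q}(gq_1)_{\square}\leq Q\sum_{t\leq\sqrt{gQ}}\frac{(t^2,g)}{t}\ll Q\log(2gQ)\sum_{d|g}d_{\square},
\end{equation*}
because $d|t^2$ if and only if $d/d_{\square}$ divides $t$. We use this for the sum over $q_1$, and with $g=1$ for the sum over $\gamma$. Together with \eqref{A bound} and \eqref{JQ}, it gives
\begin{equation}\label{zero}
\Sigma_{\pm}(0)\ll K^{\epsilon}g_{\square}\frac{\sqrt{lg}}{K|u|}.
\end{equation}
Inserting \eqref{nonsquare}, \eqref{square} and \eqref{zero} in \eqref{S3 bound} proves the lemma.
\end{proof}

There are $O(r^{\epsilon})$ pairs $(\delta,l)$, and $l|r$ for each of them. Theorem \ref{thm moment} therefore follows from Lemmas \ref{lem start}, \ref{lem main term} and \ref{lem S3}.

\subsection{Proof of Theorem \ref{thm nonvanishing}}

The main terms of the mollified moments have the shape familiar from \cite{So}, \cite{CS} and \cite{Kh}. We give the computation with an additional weight, which will be used to pass from harmonic to natural averages.

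Define $\mu_f(n)$ by
\begin{equation*}
\sum_{n=1}^{\infty}\frac{\mu_f(n)}{n^s}=\frac{1}{L(\sym^2f,s)}=\prod_p\left(1-\frac{\lambda_f(p^2)}{p^s}+\frac{\lambda_f(p^2)}{p^{2s}}-\frac{1}{p^{3s}}\right).
\end{equation*}
Thus $\mu_f(n)$ is either $0$ or $\pm\lambda_f(n_0^2)$, where $n_0$ is a squarefree divisor of $n$. Fix $0<\theta<2/3$ and put $Y=K^{\theta}$, $\mathscr{L}=\log Y$, $\Delta=1/\theta$. Our mollifier is
\begin{equation*}
M_f:=\sum_{n\leq Y}\frac{\mu_f(n)}{\sqrt{n}}P\left(\frac{\log(Y/n)}{\mathscr{L}}\right),\qquad P(x):=\frac{(1+\Delta)x^2}{2}-\frac{x^3}{6}.
\end{equation*}
Note that $P(0)=P'(0)=0$ and
\begin{equation}\label{P0}
P(1)+\Delta P'(1)=\int_0^1P''(x)^2dx=\frac{(1+\Delta)^3-\Delta^3}{3}=:P_0.
\end{equation}

Let $\Pi$ be a fixed real polynomial in finitely many of the variables $\lambda(p^2)$. Equivalently, $\Pi$ is a finite linear combination of the $\lambda(t^2)$. We write $\Pi_f$ for its value at $\lambda=\lambda_f$, and implied constants may now depend on $\Pi$ and $\theta$.

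\begin{lem}\label{lem mollified}
As $K\rightarrow\infty$,
\begin{equation*}
\E[\Pi_fL_fM_f]\rightarrow\langle\Pi\rangle P_0,\qquad \E[\Pi_fL_f^2M_f^2]\rightarrow\langle\Pi\rangle\left(P_0^2+\frac{\Delta^3}{3}P_0\right).
\end{equation*}
\end{lem}
\begin{proof}
For $r\ll Y$, Lemmas \ref{lem AFE} and \ref{lem Bessel} and formula \eqref{Petersson} give
\begin{equation}\label{first moment}
\E[\lambda_f(r^2)L_f]=2\res_{s=0}\frac{G(s)K^s\tilde{\Phi}(1+s)}{r^{1/2+s}}+O\left(r^{1/2}K^{-1+\epsilon}\right).
\end{equation}
Indeed, the main term of Lemma \ref{lem Bessel} is negligible for $x\ll YK^{1+\epsilon}$, and in the diagonal term we move the contour to $\Re s=-1$.

We expand $\Pi_fM_f$ and $\Pi_fM_f^2$ by \eqref{Hecke} and apply \eqref{first moment} and \eqref{second moment}. The error in the first moment is $O(YK^{-1+\epsilon})$. The product $\Pi_f\mu_f(n)\mu_f(n')$ is a combination, with bounded coefficients, of $O(K^{\epsilon})$ terms $\lambda_f(r^2)$ with $r\ll Y^2$ and $r_{\square}\ll(n,n')$. So the error in the second moment is
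\begin{equation*}
\ll K^{\epsilon}\sum_{n,n'\leq Y}\frac{1}{\sqrt{nn'}}\left(\frac{Y^2}{K^2}+\frac{(n,n')}{K}\right)\ll K^{\epsilon}\left(\frac{Y^3}{K^2}+\frac{Y}{K}\right).
\end{equation*}
This is $o(1)$ because $\theta<2/3$.

To evaluate the main terms, let
\begin{equation*}
\ell(s)=\sum_n\frac{\lambda(n^2)}{n^{1/2+s}},\qquad \mathfrak{m}(z)=\frac{1}{\zeta(1+2z)\ell(z)}.
\end{equation*}
Comparing Euler factors, we find that for large real parts
\begin{align*}
\langle\Pi\,\ell(s)\mathfrak{m}(z)\rangle&=\frac{\mathcal{A}_1(s,z)}{\zeta(1+s+z)},\\
\langle\Pi\,\ell(s_1)\ell(s_2)\mathfrak{m}(z_1)\mathfrak{m}(z_2)\rangle&=\frac{\zeta(1+s_1+s_2)\zeta(1+z_1+z_2)}{\prod_{a,b=1}^2\zeta(1+s_a+z_b)}\mathcal{A}_2(s_1,s_2,z_1,z_2).
\end{align*}
When all real parts exceed $-1/10$, the Euler factors of $\mathcal{A}_1$ and $\mathcal{A}_2$ at the primes not occurring in $\Pi$ are $1+O(p^{-6/5})$. Both functions are therefore holomorphic and bounded in this region. The local factor of $\ell(0)\mathfrak{m}(0)$ is the constant $1-1/p$, so both take the value $\langle\Pi\rangle$ at the origin.

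Let $P^{\sharp}(w)=(1+\Delta)w^{-3}-w^{-4}$ be the Laplace transform of $P$. Then
\begin{equation*}
\mathbf{1}_{n\leq Y}P\left(\frac{\log(Y/n)}{\mathscr{L}}\right)=\frac{1}{2\pi i}\int_{(3)}P^{\sharp}(w)e^wn^{-w/\mathscr{L}}dw.
\end{equation*}
By \eqref{Z1} and analytic continuation, the main term of the second moment equals
\begin{equation}\label{mollified main}
4\res_{s_2=0}\res_{s_1=0}G(s_1)G(s_2)K^{s_1+s_2}\tilde{\Phi}(1+s_1+s_2)\zeta(1+s_1+s_2)\mathcal{I}(s_1,s_2),
\end{equation}
where, with $z_b=w_b/\mathscr{L}$,
\begin{equation*}
\mathcal{I}=\frac{1}{(2\pi i)^2}\int_{(3)}\int_{(3)}P^{\sharp}(w_1)P^{\sharp}(w_2)e^{w_1+w_2}\frac{\zeta(1+z_1+z_2)\mathcal{A}_2}{\prod_{a,b}\zeta(1+s_a+z_b)}dw_1dw_2.
\end{equation*}
We write $s_a=\sigma_a/\mathscr{L}$ and compute the residues as integrals over $|\sigma_1|=1$ and $|\sigma_2|=2$. For $\Re v\geq0$ the classical bounds for the zeta-function imply
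\begin{equation*}
\zeta(1+v)^{-1}\ll|v|(1+|v|)^{-3/4},\qquad \zeta(1+v)\ll|v|^{-1}(1+|v|)^{5/4}.
\end{equation*}
Hence the integrand of $\mathscr{L}^3\mathcal{I}$ is $O(|w_1w_2(w_1+w_2)|^{-1})$, which is integrable. By dominated convergence, $\mathscr{L}^3\mathcal{I}$ tends boundedly to
\begin{equation*}
\frac{\langle\Pi\rangle}{(2\pi i)^2}\int_{(3)}\int_{(3)}Q^{\sharp}(w_1)Q^{\sharp}(w_2)\frac{e^{w_1+w_2}}{w_1+w_2}dw_1dw_2=\langle\Pi\rangle\int_0^1Q(x)^2dx.
\end{equation*}
Here $Q^{\sharp}(w)=(w+\sigma_1)(w+\sigma_2)P^{\sharp}(w)$ is the Laplace transform of
\begin{equation*}
Q=P''+(\sigma_1+\sigma_2)P'+\sigma_1\sigma_2P.
\end{equation*}
Consequently, \eqref{mollified main} tends to $\langle\Pi\rangle$ times
\begin{multline*}
\res_{\sigma_2=0}\res_{\sigma_1=0}\frac{e^{\Delta(\sigma_1+\sigma_2)}}{\sigma_1^2\sigma_2^2(\sigma_1+\sigma_2)}\int_0^1Q(x)^2dx\\
=\int_0^1\left(2PP'+2\Delta\left((P')^2+PP''\right)+2\Delta^2P'P''+\frac{\Delta^3}{3}(P'')^2\right)dx.
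\end{multline*}
The first three terms of the integrand form the derivative of $(P+\Delta P')^2$. By \eqref{P0} the integral equals $P_0^2+\Delta^3P_0/3$.

The first moment involves a single integral over $w$, whose rescaled integrand is $O(|w|^{-2})$. In the same way it tends to
\begin{equation*}
\langle\Pi\rangle\res_{\sigma=0}\frac{e^{\Delta\sigma}}{\sigma^2}\left(\sigma P(1)+P'(1)\right)=\langle\Pi\rangle P_0.\qedhere
\end{equation*}
\end{proof}

Assume now that $\Pi>0$ whenever its variables lie in $[-1,3]$, so that $\Pi_f>0$ for all $f$. By the Cauchy--Schwarz inequality and Lemma \ref{lem mollified},
\begin{equation*}
\liminf_{K\rightarrow\infty}\E[\Pi_f\mathbf{1}_{L_f\neq0}]\geq\frac{\langle\Pi\rangle P_0}{P_0+\Delta^3/3}=\langle\Pi\rangle\left(1-\frac{1}{(1+\theta)^3}\right).
\end{equation*}
Corollary \ref{cor orth} shows that $\E[\Pi_f]\rightarrow\langle\Pi\rangle$. Letting $\theta\rightarrow2/3$, we conclude that
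\begin{equation}\label{weighted}
\E[\Pi_f\mathbf{1}_{L_f\neq0}]\geq\frac{98}{125}\E[\Pi_f]-o(1).
\end{equation}
The choice $\Pi=1$ proves the harmonic part of Theorem \ref{thm nonvanishing}.

As in \cite{KM}, we remove the weights $\omega_f$ by approximating $L(\sym^2f,1)$ with a short sum. Let $Z=K^{3/2}$. Mellin inversion, a shift of the contour to the right of the critical line by $\epsilon$, and the convexity bound give
\begin{equation*}
L(\sym^2f,1)=\zeta(2)\sum_{n=1}^{\infty}\frac{\lambda_f(n^2)}{n}e^{-n/Z}+O(K^{-1/4+\epsilon})
\end{equation*}
for $k\asymp K$. For fixed $T$, Corollary \ref{cor orth} now implies that
\begin{equation*}
\limsup_{K\rightarrow\infty}\E\Biggl[\Biggl|L(\sym^2f,1)-\zeta(2)\sum_{n\leq T}\frac{\lambda_f(n^2)}{n}\Biggr|^2\Biggr]\ll\frac{1}{T}.
\end{equation*}
Since $L(\sym^2f,1)>0$, this remains true if the finite sum is replaced by its absolute value. That absolute value is a continuous non-negative function of finitely many $\lambda_f(p^2)\in[-1,3]$, and so it is a uniform limit of positive polynomials. Hence for every $\eta>0$ there is a positive $\Pi$ such that
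\begin{equation*}
\limsup_{K\rightarrow\infty}\E\left[|L(\sym^2f,1)-\Pi_f|\right]\leq\eta.
\end{equation*}
It follows that \eqref{weighted} holds with $L(\sym^2f,1)$ in place of $\Pi_f$. With $\Psi(u)=\Phi(u)/u$, this says that
\begin{equation*}
\sum_k\Psi\left(\frac{k-1}{K}\right)\#\{f\in H_k:\ L_f\neq0\}\geq\frac{98}{125}\sum_k\Psi\left(\frac{k-1}{K}\right)\#H_k-o(K^2).
\end{equation*}
By homogeneity, $\Psi$ may be any non-negative function in $C_c^{\infty}(0,\infty)$. We let $\Psi$ increase to the indicator function of $(0,1)$ and recall that $\#H_k=k/12+O(1)$. This proves \eqref{natural}.

\end{document}
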